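\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\tPr}{\widetilde{\Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ball}{\operatorname{Ball}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Subpolynomial Approximation for Local Correlation Clustering\\ with Asymmetric Classification Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

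\begin{abstract}
Local Correlation Clustering asks for a partition of a signed graph that minimizes the $\ell_p$ norm of the vector of per-vertex disagreements. In the Asymmetric Classification Errors model, the graph is complete, positive weights lie in $[\alpha\mathbf w,\mathbf w]$, and negative weights are at least $\alpha\mathbf w$. Jafarov, Kalhan, Makarychev, and Makarychev gave an $O((1/\alpha)^{1/2-1/(2p)}\log(1/\alpha))$ approximation for this model and showed that their relaxation cannot give a smaller exponent. We show that a stronger relaxation can. For every fixed $p<\infty$, we obtain the ratio $2^{O(\sqrt{\log(1/\alpha)\log\log(1/\alpha)})}$ in polynomial time. For every fixed $\delta>0$ and all $p\in[1,\infty]$, we obtain the ratio $O((1/\alpha)^\delta)$ in polynomial time. The same bounds hold for arbitrary weighted graphs with $n$ in place of $1/\alpha$. In particular, this improves the $O(\sqrt n)$ approximation for Min Max Correlation Clustering to $O(n^\delta)$.
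\end{abstract}

\section{Introduction}

Correlation Clustering, due to Bansal, Blum, and Chawla~\cite{BBC}, is the problem of clustering objects from noisy pairwise judgments. The input is a graph $G=(V,E^+\cup E^-)$ on $n$ vertices with nonnegative edge weights $w_{uv}$. A partition $\calP$ of $V$ disagrees with a positive edge if it separates the endpoints, and with a negative edge if it does not. Let $\dis_u(\calP)$ be the weight of the disagreeing edges at $u$. The classical objective is the sum of these numbers. Puleo and Milenkovic~\cite{PM} proposed other norms, which discourage placing many errors at one vertex.

\begin{definition}[Local Correlation Clustering]
Given $G$ and $p\in[1,\infty]$, find a partition $\calP$ minimizing $\|\dis(\calP)\|_p$. We denote the minimum by $\OPT$.
\end{definition}

On complete unweighted graphs, constant-factor approximations are known for every $p$~\cite{PM,CGS,KMZ}, and even for all $p$ at once~\cite{DMN}. Much less is known on arbitrary weighted graphs. Charikar, Gupta, and Schwartz~\cite{CGS} gave an $O(\sqrt n)$ approximation for $p=\infty$. Kalhan, Makarychev, and Zhou~\cite{KMZ} gave an $\tilde O(n^{1/2-1/(2p)})$ approximation for all $p$ and a nearly matching integrality gap. They also proved that beating the factor $2$ for $p=\infty$ is NP-hard. The recent paper~\cite{RSDON} still lists $O(\sqrt n)$ as the best ratio for $p=\infty$.

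Jafarov, Kalhan, Makarychev, and Makarychev~\cite{JKMM20} introduced a model between these two extremes.

\begin{definition}[Asymmetric Classification Errors]
The graph is complete and, for some $\alpha\in(0,1]$ and $\mathbf w>0$, positive edges have weights in $[\alpha\mathbf w,\mathbf w]$ and negative edges have weights in $[\alpha\mathbf w,\infty)$.
\end{definition}

In~\cite{JKMM21}, which is the closest earlier work, the same authors gave an $O((1/\alpha)^{1/2-1/(2p)}\log(1/\alpha))$ approximation in this model. They also showed that their convex relaxation has integrality gap $\Omega((1/\alpha)^{1/2-1/(2p)})$.

\paragraph{Our Contributions.}
We show that the exponent $1/2-1/(2p)$ can be made arbitrarily small. Below, $|G|$ is the bit length of the input, $\log$ is base 2, and approximation ratios hold in expectation.

\begin{theorem}\label{thm:main}
For every $p\in[1,\infty]$ and every integer $\ell\ge1$, there is a randomized algorithm for the $\ell_p$ objective in the Asymmetric Classification Errors model with running time $|G|^{O(\min(p,\ell)^2)}$ and approximation ratio
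$$(1/\alpha)^{1/\ell}\cdot\big(\log(4/\alpha)\big)^{O(\ell)}.$$
\end{theorem}

For fixed $p$, the exponent of the running time is bounded independently of $\ell$. We may therefore take $\ell\approx\sqrt{\log(1/\alpha)/\log\log(1/\alpha)}$.

\begin{corollary}\label{cor:fixed}
For every fixed $p<\infty$ and all $\alpha\le1/4$, there is a polynomial-time $2^{O(\sqrt{\log(1/\alpha)\log\log(1/\alpha)})}$-approximation algorithm.
\end{corollary}

For example, the ratio for $\ell_2$ drops from $\tilde O((1/\alpha)^{1/4})$ to $(1/\alpha)^{o(1)}$. Taking $\ell$ constant covers the whole range of $p$.

\begin{corollary}
For every fixed $\delta>0$ and all $p\in[1,\infty]$, there is a polynomial-time $O((1/\alpha)^\delta)$-approximation algorithm. The ratio of Corollary~\ref{cor:fixed} is achievable for all $p\in[1,\infty]$ in quasi-polynomial time.
\end{corollary}

The proof also applies without any assumption on the weights.

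\begin{theorem}\label{thm:general}
On arbitrary weighted graphs, the $\ell_p$ objective can be approximated within $n^{1/\ell}(\log 4n)^{O(\ell)}$ in time $|G|^{O(\min(p,\ell)^2)}$.
\end{theorem}

This includes the min-max and $\ell_p$ versions of $s$--$t$ Cut, Multiway Cut, and Multicut studied in~\cite{CGS,KMZ}. We do not obtain a polylogarithmic ratio, and we prove no new lower bound. For $p=1$, and for $p$ very close to $1$ in terms of $\alpha$, the bounds of~\cite{JKMM20,JKMM21} remain better than ours.

We round a Sherali--Adams relaxation~\cite{SA}. Cohen-Addad, Lee, and Newman~\cite{CLN} used this hierarchy, with a different rounding, for the $\ell_1$ objective on unweighted complete graphs. Our last step is the random partition of~\cite{CKR}, analyzed as in~\cite{MN}. The observation that vertices with many common neighbors must stay together appears in~\cite{HIA}. We find an expander in a dense graph by maximizing a perturbed density, following Koml\'os and Szemer\'edi~\cite{KS}. The trade-off between the number of levels and the loss per level is familiar from~\cite{AKPW,GRST}.

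\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:lp} describes the relaxation. Section~\ref{sec:partition} states our partitioning theorem, and Section~\ref{sec:cc} derives Theorems~\ref{thm:main} and~\ref{thm:general} from it. Section~\ref{sec:overview} outlines the partitioning scheme and states the guarantee for one of its steps. Sections~\ref{sec:pf-partition} and~\ref{sec:pf-step} contain the remaining proofs.

\section{Convex Relaxation}\label{sec:lp}

\paragraph{Parameters.}
For $p\ge\log n$, the $\ell_p$ and $\ell_{\log n}$ norms differ by a factor of at most 2, so we assume $p\le\log n$. Let $N_0$ be a sufficiently large absolute constant. Let $N=2^t$ be the least power of two that is at least $N_0$ and at least $\min(n,12/\alpha^2)$. For arbitrary graphs, replace this minimum by $n$. We assume $\ell\le t$ and prove the ratio $N^{2/\ell}t^{O(\ell)}$. Running the algorithm with $\min(4\ell,t)$ in place of $\ell$ then gives both theorems. Put
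$$q=\min(\lceil p\rceil+1,\ell),\quad k=8q,\quad D=2^{\lceil (t+2)/\ell\rceil},\quad \eps=\frac1{8D},\quad \Lambda=t^{20},\quad L=16\Lambda^\ell .$$
Let $\rho_0$ be the largest power of two with $(2L\rho_0)^q\le 1/(200N)$. A \emph{scale} is a power of two in $[\rho_0,1]$. Let $J$ be the number of scales. Then
\begin{equation}\label{eq:params}
1/\eps\le64N^{1/\ell},\qquad 1/\rho_0\le 800LN^{1/q},\qquad J\le t^2 .
\end{equation}

\paragraph{The linear program.}
Let $w_{\min}$ be the least nonzero weight and $w_{\rm tot}$ the total weight. A \emph{budget} is either $0$ or a power of two in $[\eps w_{\min}/2,\,2w_{\rm tot}]$. A \emph{state} of $S\subseteq V$ is a partition of $S$ together with a budget $\beta_u$ for each $u\in S$.

Let $r=2kq+3k$. For each $S$ with $|S|\le r$, the program has a probability distribution on the states of $S$, and these distributions must be consistent under restriction. Thus every function of the state of at most $r$ vertices has a well-defined expectation. We write $\tE$ and $\tPr$ for these local expectations and probabilities, and reserve $\E$ and $\Pr$ for all other randomness.

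For every $u\in S$ with $|S|\le r-1$, and every state $F$ of $S$ in which $\beta_u=b$, we require
\begin{equation}\label{eq:lp}
\sum_v w_{uv}\,\tPr\{F,\ (u,v)\text{ disagrees}\}\le b\,\tPr\{F\}.
\end{equation}
The objective is to minimize $\sum_u\tE\beta_u^p$. The program has size $|G|^{O(q^2)}$.

An optimal partition, with each $\dis_u$ rounded up to a budget, gives a feasible solution. So, even after approximating the objective coefficients by rationals within a factor of 2, we find a solution with
\begin{equation}\label{eq:value}
\sum_u\tE\beta_u^p\le(4\,\OPT)^p .
\end{equation}
Fix this solution and let $\bar\beta_u=\tE\beta_u$.

\paragraph{Virtual points.}
Let $X=V^k$, and identify a vertex $v$ with $(v,\dots,v)$. Given a partition of a set containing the entries of $x\in X$, we place $x$ in the cluster that contains the most entries of $x$, counted with multiplicity. Ties are broken in favor of the cluster of the earliest entry. In particular, a cluster with more than $k/2$ entries of $x$ contains $x$.

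Write $x\not\sim y$, and call $x$ and $y$ \emph{separated}, if they are placed in different clusters. This event depends on at most $2k$ vertices, and
$$d(x,y)=\tPr\{x\not\sim y\}$$
is a pseudometric on $X$. Balls contain only vertices: $\ball(x,R)=\{v\in V: d(x,v)\le R\}$. A subscript indicates a different pseudometric.

\section{A Partitioning Theorem for Local Distributions}\label{sec:partition}

The metric $d$ alone does not distinguish a vertex that always loses $1\%$ of its edges from one that loses all of them $1\%$ of the time. We define a norm that does.

Let $\calF$ be the family of events $F$ with $\tPr\{F\}>0$ that are either states of sets of at most $2kq$ vertices or events $\{x\not\sim y\}$. It includes the sure event. For a nonnegative function $Z$ of the state of at most $2k$ vertices, define the vector $[Z]\in\mathbb R^{\calF}$ by $[Z](F)=\tE[Z\one_F]$. Put $\delta_{xy}=[\one\{x\not\sim y\}]$. Inequalities between vectors are coordinatewise. By the choice of $r$, we have $\delta_{xz}\le\delta_{xy}+\delta_{yz}$.

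An \emph{atom} is one of the functions $1$, $\one\{x\not\sim y\}$, or $\min(1,\beta_u/b)$ for a positive budget $b$. Let $|Z|_q=(\tE Z^q)^{1/q}$. Give each atom a rational cost in $[\,|Z|_q,2|Z|_q]$, with $\cost(1)=1$. For $f\in\mathbb R_{\ge0}^\calF$, define
$$\|f\|_*=\min\Big\{\sum_Z a_Z\cost(Z)\;:\; a\ge0,\ f\le\sum_Z a_Z[Z]\Big\},$$
where $Z$ ranges over atoms. This function is monotone, positively homogeneous, and subadditive.

\begin{lemma}\label{lem:norm}
The following hold.
\begin{enumerate}
\item[(a)] $\|\delta_{xy}\|_*\le2d(x,y)^{1/q}$.
\item[(b)] $f(F)\le\|f\|_*\,\tPr\{F\}^{1-1/q}$ for every $F\in\calF$.
\item[(c)] If $(x_1,y_1),\dots,(x_q,y_q)$ are i.i.d.\ random pairs in $X^2$, then
$\E\,\tPr\{x_i\not\sim y_i\text{ for all }i\}\le\|\E\delta_{x_1y_1}\|_*^q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\one\{x\not\sim y\}$ is an atom. Part (b) follows from H\"older's inequality $\tE[Z\one_F]\le|Z|_q\tPr\{F\}^{1-1/q}$.

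For (c), let $\E\delta_{x_1y_1}\le\sum_Za_Z[Z]$ be an optimal representation. A product of $q-1$ atoms is a nonnegative combination of indicators of states of at most $2kq$ vertices. Hence, in $\E\tE\prod_i\one\{x_i\not\sim y_i\}$, we can replace the factors one at a time by $\sum_Za_ZZ$ without decreasing the value. Any $q$ atoms have a joint distribution, so $\tE[Z_1\cdots Z_q]\le\prod_i|Z_i|_q$. The result is therefore at most $(\sum_Za_Z\cost(Z))^q$.
\end{proof}

\begin{definition}
The \emph{spread} $\sigma(x,y)$ of a random pair $(x,y)\in X^2$ is the least $\rho$ for which there are random nonnegative vectors $s,h$ such that
$$\delta_{xy}\le s+h\ \text{ always},\qquad \|s\|_*\le\rho\ \text{ always},\qquad \|\E h\|_*\le\eps\rho .$$
\end{definition}

By taking conditional expectations, we may assume that $s$ and $h$ are functions of $(x,y)$. So the spread depends only on the distribution of the pair.

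\begin{lemma}\label{lem:spread}
The spread is symmetric and has the following properties.
\begin{enumerate}
\item[(a)] $\sigma(x,z)\le\sigma(x,y)+\sigma(y,z)$ for jointly distributed $x,y,z$.
\item[(b)] A mixture of pairs of spread at most $\rho$ has spread at most $\rho$. If $d(x,y)\le\rho^q$ always, then $\sigma(x,y)\le2\rho$.
\item[(c)] Let $C\ge1$. If every off-diagonal value is at most $C$ times as likely for $(x',y')$ as for $(x,y)$, then $\sigma(x',y')\le C\sigma(x,y)$. In particular, conditioning on an event of probability at least $1/C$ multiplies the spread by at most $C$.
\item[(d)] $\sigma(x,y)\le\Pr\{x\ne y\}/\eps$.
\item[(e)] $\E\, d(x,y)\le\|\E\delta_{xy}\|_*\le2\sigma(x,y)$.
\item[(f)] If $\sigma(x,y)\le\rho$ and $F\in\calF$ satisfies $\tPr\{F\}\ge(4\rho)^q$, then $\Pr\{\delta_{xy}(F)\ge\tPr\{F\}/2\}\le\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), add the two decompositions. For (b), mix the decompositions; for the second statement, take $h=0$ and use Lemma~\ref{lem:norm}(a). For (c), use the same $s,h$ off the diagonal and zero on it. For (d), take $s=0$ and $h=\one\{x\ne y\}\cdot[1]$. For (e), apply Lemma~\ref{lem:norm}(b) to the sure event, and note that $\|\E s+\E h\|_*\le(1+\eps)\sigma(x,y)$. For (f), Lemma~\ref{lem:norm}(b) gives $s(F)\le\tPr\{F\}/4$ and $\E h(F)\le\eps\tPr\{F\}/4$. Now apply Markov's inequality to $h(F)$.
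\end{proof}

Give each vertex the weight $\omega(v)=1/|\ball(v,1/2)|$. If $v\in\ball(x,1/4)$, then $\ball(v,1/2)\supseteq\ball(x,1/4)$. Therefore
\begin{equation}\label{eq:mass}
\omega(\ball(x,1/4))\le1\qquad\text{for all }x\in X.
\end{equation}

\begin{definition}
A distribution $\mu$ on $X$ is a \emph{$\rho$-star at $x$} if $\sigma(x,v)\le\rho$ for $v\sim\mu$. The point $x$ is \emph{$(m,\rho)$-heavy} if some $\rho$-star $\mu$ at $x$ is supported on $V$ and satisfies $\mu(v)\le\omega(v)/m$ for all $v\in V$. We call such a $\mu$ an \emph{anchor} of $x$.
\end{definition}

Equivalently, $\mu$ is a $\rho$-star at $x$ if there are nonnegative vectors $s_v,h_v$ with
$$\mu(v)\delta_{xv}\le s_v+h_v,\qquad \|s_v\|_*\le\rho\mu(v),\qquad \Big\|\sum_vh_v\Big\|_*\le\eps\rho.$$
Thus the $\rho$-stars at $x$ form a polytope described by a linear system of size $|G|^{O(q^2)}$. We can optimize over this polytope and test heaviness by linear programming.

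We now state our main technical result. We write $\calP(u)$ for the cluster of $u$, and $\lesssim$ hides absolute constants.

\begin{theorem}\label{thm:partition}
In time $|G|^{O(q^2)}$, we can sample a partition $\calP$ of $V$ with the following properties.
\begin{enumerate}
\item[(1)] Every cluster has $d$-diameter at most $1/2$.
\item[(2)] For every scale $\rho$ and every $(1/N,\rho)$-heavy vertex $u$, there is a fixed set $A\subseteq V$ that meets the support of every $\rho$-star at $u$ supported on $V$, and satisfies
$$\Pr\{A\not\subseteq\calP(u)\}\lesssim t\,(2L\rho)^q.$$
\item[(3)] If $\rho=\rho_0$, then the probability in (2) is zero.
\end{enumerate}
\end{theorem}

\section{Correlation Clustering via Partitioning}\label{sec:cc}

The algorithm solves the linear program and returns the partition of Theorem~\ref{thm:partition}. Write $\dis_u=\dis_u^++\dis_u^-$ for the contributions of positive and negative edges. As in~\cite{JKMM21}, we first prove a guarantee for each vertex.

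\begin{theorem}\label{thm:local}
For every vertex $u$, the following hold.
\begin{enumerate}
\item[(a)] $\dis_u^-\le2\bar\beta_u$ always.
\item[(b)] Let $b\ge\bar\beta_u$ be a positive budget and let $\xi_b=|\min(1,\beta_u/b)|_q$. Then
$\Pr\{\dis_u^+\ge b/\eps\}\lesssim t\,(16L\xi_b)^q$. If $\xi_b\le\rho_0/4$, then this probability is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Summing (\ref{eq:lp}) over the states of $\{u\}$ gives
\begin{equation}\label{eq:neg}
\sum_{v:(u,v)\in E^-}w_{uv}(1-d(u,v))\le\bar\beta_u .
\end{equation}
Together with property (1), this proves (a).

For (b), we may assume that $\xi_b\le1/64$ and that the positive edges at $u$ weigh at least $b/\eps$. Otherwise the statement is trivial. Let $\rho\le1/16$ be the least scale that is at least $4\xi_b$.

Consider a set $Q$ of positive neighbors of $u$ with $w(Q):=\sum_{v\in Q}w_{uv}\ge b/\eps$. We claim that the distribution $\mu_Q(v)=w_{uv}/w(Q)$ on $Q$ is a $(\rho/2)$-star at $u$. Let $Z=\min(1,\beta_u/b)$, $s=[Z]$, and $h=[\one\{u\not\sim v,\ \beta_u\le b\}]$. Then $\delta_{uv}\le s+h$, and (\ref{eq:lp}) gives
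$$\E_{v\sim\mu_Q}h\le\frac{\eps}{b}\,\big[\beta_u\one\{\beta_u\le b\}\big]\le\eps[Z].$$
Since $\|[Z]\|_*\le2\xi_b\le\rho/2$, the claim follows.

Next we show that $u$ is $(1/N,\rho)$-heavy. If $N\ge n$, the point mass at $u$ is an anchor, because $\omega(u)\ge1/n$. Otherwise we are in the Asymmetric Classification Errors model and $N\ge12/\alpha^2$. Normalize $\mathbf w=1$. Let $Q$ consist of all $M$ positive neighbors of $u$, so that $\bar\beta_u\le b\le w(Q)\le M$. Since the graph is complete, (\ref{eq:neg}) gives
$$|\ball(u,3/4)|\le1+M+4\bar\beta_u/\alpha\le6M/\alpha .$$
Hence $\omega(v)\ge\alpha/(6M)$ for $v\in\ball(u,1/4)$. By Lemma~\ref{lem:spread}(e) and Markov's inequality, this ball carries at least half of $\mu_Q$. Conditioning on the ball gives a $\rho$-star $\mu$ with $\mu(v)\le2/(\alpha M)\le N\omega(v)$, as required.

Let $A$ be the set from property (2). By the claim, the positive edges from $u$ to $V\setminus A$ weigh less than $b/\eps$. So $\dis_u^+\ge b/\eps$ implies $A\not\subseteq\calP(u)$. If $\rho=\rho_0$, which is the case when $\xi_b\le\rho_0/4$, apply property (3). Otherwise $\rho<8\xi_b$, and we apply property (2).
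\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}

Fix $u$, and let $b_0$ be the least positive budget that is at least $\bar\beta_u$. Either $b_0\le2\bar\beta_u$, or $b_0/\eps\le w_{\min}$. In both cases, $\dis_u^+<b_0/\eps$ implies $\dis^+_u\le2\bar\beta_u/\eps$. Splitting the remaining values dyadically and using Theorem~\ref{thm:local}(b), we get
$$\E(\dis_u^+)^p\lesssim(2/\eps)^p\big(\bar\beta_u^{\,p}+t(16L)^q\,\Sigma\big),\qquad\text{where }\Sigma=\sum_{b:\ \xi_b>\rho_0/4}b^p\xi_b^q$$
and $b$ ranges over positive budgets.

Suppose first that $q=\lceil p\rceil+1$. Summing two geometric series gives $\sum_bb^p\min(1,\beta/b)^q\le4\beta^p$ for every $\beta\ge0$. Hence $\Sigma\le4\tE\beta_u^p$.

Otherwise $q=\ell$. Put $\tau=\rho_0/8$. We have $\xi_b^q\le\tau^q+\tPr\{\beta_u>\tau b\}$, and each term of $\Sigma$ has $\tau^q\le\xi_b^q/2$. Hence
$$\Sigma\le2\sum_bb^p\,\tPr\{\beta_u>\tau b\}\le4\tau^{-p}\,\tE\beta_u^p,$$
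and $1/\tau\lesssim LN^{1/\ell}$ by (\ref{eq:params}).

In both cases $q\le3p$ and $\bar\beta_u^{\,p}\le\tE\beta_u^p$. Adding the negative edges and using (\ref{eq:params}), we obtain
$$\E\dis_u^p\le\big(O(tL^4N^{2/\ell})\big)^p\;\tE\beta_u^p .$$
Sum over $u$, and apply (\ref{eq:value}) and Jensen's inequality. This gives $\E\|\dis(\calP)\|_p\le N^{2/\ell}t^{O(\ell)}\OPT$. \qed

\section{Overview of the Partitioning Scheme}\label{sec:overview}

A random ball may cut through the middle of a star, even though the local distributions almost never do. To prevent this, we modify the metric so that the leaves of each star move very close to its center. The difficulty is that stars share leaves. Pulling a leaf toward two centers brings the centers together, and a long chain of such moves can collapse the space.

Each star can afford to give up some of its leaves, and we use a linear program to decide which ones. If this program is infeasible, its dual gives a dense graph of centers that compete for leaves. This graph contains an expander. A plurality vote among the leaves of the expander defines a virtual point, and this point is $D$ times heavier than the competing centers. If heavier points have already been handled, the competing centers are already close to it, and there was no real conflict. We therefore process the points from heavy to light, in $\ell$ steps.

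\begin{definition}
A pseudometric $d'$ on $X$ is \emph{$(m,L')$-flat} if $d'\le\min(1,(L')^qd)$ and the following holds. For every scale $\rho$ and every $(m,\rho)$-heavy point $x$, every $\rho$-star at $x$ has a point $v$ in its support with $d'(x,v)\le(L'\rho)^q$.
\end{definition}

\begin{theorem}\label{thm:step}
Let $m\ge1/N$, let $L_1\in[16,L]$ be an integer, and let $L_2=\Lambda L_1$. Given a $(Dm,L_1)$-flat pseudometric $d_1\ge d-\theta$, we can compute in time $|G|^{O(q^2)}$ an $(m,L_2)$-flat pseudometric $d_2\ge d-\theta-16/L_2$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:partition}}\label{sec:pf-partition}

We use the following known lemma~\cite{CKR,MN}, whose short proof we include.

\begin{lemma}\label{lem:ckr}
Consider a finite pseudometric space with positive point weights $\omega$ and balls $B(\cdot,\cdot)$, and let $R>0$. We can sample in polynomial time a partition $\calP$ into parts of diameter at most $R$ such that, for all $u$ and all $0\le\eta\le R/8$,
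$$\Pr\{B(u,\eta)\not\subseteq\calP(u)\}\le\frac{8\eta}{R}\ln\frac{\omega(B(u,R))}{\omega(B(u,R/8))}.$$
\end{lemma}
\begin{proof}
Choose $\varrho\in[R/4,R/2]$ uniformly. Order the points by sampling without replacement, proportionally to $\omega$. Assign each point to the first point within distance $\varrho$ of it. The ball $B(u,\eta)$ is not cut if the first point of $B(u,\varrho+\eta)$ lies in $B(u,\varrho-\eta)$. Let $g(a)=\ln\omega(B(u,a))$. Given $\varrho$, the ball is cut with probability at most $g(\varrho+\eta)-g(\varrho-\eta)$. The average of this quantity over $\varrho$ is at most $(4/R)\cdot2\eta\cdot(g(R)-g(R/8))$.
\end{proof}

\paragraph{Flattening.}
The pseudometric $d$ is $(D^\ell/N,16)$-flat. Indeed, the condition is trivial for $\rho\ge1/16$. For $\rho<1/16$, an anchor of an $(m,\rho)$-heavy point $x$ has at least half of its mass in $\ball(x,1/4)$, by Lemma~\ref{lem:spread}(e). Then (\ref{eq:mass}) forces $m\le2$, whereas $D^\ell/N\ge4$.

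Applying Theorem~\ref{thm:step} $\ell$ times, we obtain a $(1/N,L)$-flat pseudometric $d^*$ with
$$d^*\ge d-\sum_{i\ge1}\Lambda^{-i}\ge d-1/100.$$
Let $u$ be a $(1/N,\rho)$-heavy vertex, where $\rho\le1/2$ is a scale. An anchor of $u$ has more than half of its mass in $\ball_{d^*}(u,(2L\rho)^q)$. Otherwise, conditioning on the complement would give a $2\rho$-star that violates flatness. Hence
\begin{equation}\label{eq:ballmass}
\omega\big(\ball_{d^*}(u,(2L\rho)^q)\big)\ge1/(2N).
\end{equation}

\paragraph{Contracting the smallest scale.}
Let $\eta_0=(2L\rho_0)^q\le1/(200N)$. Take the complete graph on $V$ with edge lengths $d^*$. For every $(1/N,\rho_0)$-heavy vertex $c$, add edges of length zero from $c$ to all vertices of $\ball_{d^*}(c,\eta_0)$. Let $\hat d\le d^*$ be the resulting shortest-path pseudometric.

\begin{claim}\label{cl:contract}
If $d^*(u,u')\ge1/8$, then $\hat d(u,u')>1/16$.
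\end{claim}
\begin{proof}
Let $f=d^*(u,\cdot)$. Among the $(1/N,\rho_0)$-heavy vertices $c$ with $f(c)\le1/8+\eta_0$, choose a maximal set with pairwise $d^*$-distances greater than $2\eta_0$. Their $d^*$-balls of radius $\eta_0$ are disjoint and lie in $\ball(u,1/4)$. By (\ref{eq:mass}) and (\ref{eq:ballmass}), at most $2N$ vertices are chosen.

Say that an edge covers the interval between the values of $f$ at its endpoints. Every value in $[0,1/8]$ covered by an added edge is within $3\eta_0$ of $f(c)$ for a chosen $c$. Such values have total measure at most $12N\eta_0<1/16$. A path from $u$ to $u'$ covers all of $[0,1/8]$, and an original edge covers an interval no longer than the edge. So the path has length greater than $1/16$.
\end{proof}

\paragraph{Rounding.}
Apply Lemma~\ref{lem:ckr} to $(V,\hat d)$ with weights $\omega$ and $R=1/16$. By Claim~\ref{cl:contract}, every cluster has $d$-diameter at most $1/8+1/100$, which gives property (1). The claim and (\ref{eq:mass}) also give $\omega(\ball_{\hat d}(u,1/16))\le1$.

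For property (2), let $\eta=(2L\rho)^q$ and $A=\ball_{d^*}(u,\eta)$. By flatness, $A$ meets the support of every $\rho$-star at $u$ supported on $V$. If $\eta>1/128$, the probability bound is trivial. Otherwise $A\subseteq\ball_{\hat d}(u,\eta)\subseteq\ball_{\hat d}(u,1/128)$, so (\ref{eq:ballmass}) and Lemma~\ref{lem:ckr} give
$$\Pr\{A\not\subseteq\calP(u)\}\le128\,\eta\ln(2N).$$
Finally, if $\rho=\rho_0$, then $A\subseteq\ball_{\hat d}(u,0)$, and this ball is never cut. This proves property (3). \qed

\section{Proof of Theorem~\ref{thm:step}}\label{sec:pf-step}

\subsection{Useful Observations}

The first lemma bounds the number of well-separated heavy points in a ball. It keeps all logarithmic losses independent of $n$. Put $K=2(2N)^k$, and note that $\log K\le t^3$.

\begin{lemma}\label{lem:pack}
Let $0<\Delta\le1/32$. Let $Y\subseteq X$ be a set of $(1/N,\Delta)$-heavy points with pairwise distances greater than $(50\Delta)^q$. Then at most $K$ points of $Y$ are within distance $1/8$ of any given $z\in X$.
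\end{lemma}
\begin{proof}
Let $x\in Y$ satisfy $d(x,z)\le1/8$. By Lemma~\ref{lem:spread}(e), an anchor of $x$ has at least half of its mass in $\ball(x,1/8)$. Conditioning on this ball gives a $2\Delta$-star $\mu\le2N\omega$ at $x$, supported in $\ball(z,1/4)$.

Draw a tuple $y\sim\mu^k$. In any state with $y\not\sim x$, at least $4q$ of the $8q$ entries of $y$ are separated from $x$. In such a state, $q$ distinct random positions all hold separated entries with probability at least $(3/8)^q\ge3^{-q}$. The entries in these positions are i.i.d.\ samples from $\mu$. So Lemmas~\ref{lem:norm}(c) and~\ref{lem:spread}(e) give $\E\, d(x,y)\le3^q(4\Delta)^q$.

With probability at least $1/2$, we thus have $d(x,y)\le2(12\Delta)^q$. Hence the tuples in $\ball(z,1/4)^k$ within this distance of $x$ have $\omega^k$-weight at least $\frac12(2N)^{-k}$. These sets of tuples are disjoint for different $x\in Y$, and their total weight is at most 1 by (\ref{eq:mass}).
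\end{proof}

The second lemma is the reason for introducing virtual points.

\begin{lemma}\label{lem:center}
Let $\mu$ be a distribution on $V$, and suppose that independent $v,v'\sim\mu$ satisfy $\sigma(v,v')\le\rho$. Then $\mu$ is a $34\rho$-star at some point $c\in X$.
\end{lemma}
\begin{proof}
Draw $y,y'\sim\mu^k$ independently. In any state with $y\not\sim y'$, no cluster contains more than $12q$ of their $16q$ entries. Choose $q$ disjoint pairs of positions at random, one position at a time. Whenever we choose the second position of a pair, at least $2q$ of the unused positions hold entries outside the cluster of the first. So all $q$ pairs are separated with probability at least $8^{-q}$. By Lemmas~\ref{lem:norm}(c) and~\ref{lem:spread}(e), $\E\, d(y,y')\le8^q(2\rho)^q$.

Fix $c$ with $\E_yd(c,y)\le(16\rho)^q$. Lemma~\ref{lem:norm}(a) and Jensen's inequality give $\|\E_y\delta_{cy}\|_*\le32\rho$. If $y\not\sim v$, then at least half of the entries $y_i$ of $y$ are separated from $v$. Thus $\delta_{yv}\le\frac2k\sum_i\delta_{y_iv}$. Averaging the triangle inequality over $y$, we get, for every $v$,
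$$\delta_{cv}\le\E_y\delta_{cy}+2\,\E_{v'}\delta_{v'v}.$$
Let $\delta_{v'v}\le s+h$ witness $\sigma(v,v')\le\rho$. Then the vectors $\E_y\delta_{cy}+2\E_{v'}s$ and $2\E_{v'}h$ witness $\sigma(c,v)\le34\rho$.
\end{proof}

The third lemma shows that a star whose leaves are heavy and not too close to the center has a much heavier center.

\begin{lemma}\label{lem:grow}
Let $\rho>0$ and $c\in X$, and let $x$ be a random point with $\sigma(c,x)\le\rho/4$. Suppose that $x$ is always $(m,\rho/4)$-heavy and always satisfies $d(c,x)\ge(4\rho)^q$. Then $c$ is $(Dm,\rho)$-heavy.
\end{lemma}
\begin{proof}
Let $\nu_x$ be an anchor of $x$, and let $\nu=\E\nu_x$. By Lemma~\ref{lem:spread}(a,b), $\nu$ is a $(\rho/2)$-star at $c$. Let $H=\{v\in V:\nu(v)>4\eps\,\omega(v)/m\}$. We show that $\nu_x(H)\le1/2$ for each $x$ in the support.

Let $F=\{c\not\sim x\}$, so that $\tPr\{F\}\ge(4\rho)^q$. Define
$$A=\{v\in V:\delta_{cv}(F)\ge\tPr\{F\}/2\}.$$
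Lemma~\ref{lem:spread}(f), applied at $c$, gives $\nu(A)\le\eps$. We also have $\delta_{cv}(F)+\delta_{xv}(F)\ge\delta_{cx}(F)=\tPr\{F\}$, so every $v\notin A$ has $\delta_{xv}(F)\ge\tPr\{F\}/2$. Lemma~\ref{lem:spread}(f), applied at $x$, now gives $\nu_x(V\setminus A)\le\eps$. For $v\in H$, we have $\nu_x(v)\le\omega(v)/m<\nu(v)/(4\eps)$. Therefore
$$\nu_x(H)\le\frac{\nu(A)}{4\eps}+\eps\le\frac12.$$

Averaging over $x$ gives $\nu(H)\le1/2$. Conditioning $\nu$ on $V\setminus H$ gives a $\rho$-star at $c$ that is bounded by $8\eps\omega/m=\omega/(Dm)$.
\end{proof}

\subsection{Constructing the New Metric}

A \emph{gate} is a pair $a=(x,\rho)$, where $\rho\le1/L_2$ is a scale and $x$ is $(m,\rho)$-heavy. We call $x$ its \emph{center}. A \emph{port} is a pair $(a,v)$, where $a$ is a gate and $v\in X$. Two ports $(a,v)$ and $(a',v')$, with $a=(x,\rho)$ and $a'=(x',\rho')$, form a \emph{conflict} if
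\begin{equation}\label{eq:conflict}
d_1(x,x')>\tfrac12L_2^q\big(\rho^q+(\rho')^q+d(v,v')\big).
\end{equation}
Consider the following system in nonnegative variables $z_{a,v}$:
\begin{equation}\label{eq:select}
\begin{aligned}
z_{a,v}+z_{a',v'}&\ge1&&\text{for every conflict }\{(a,v),(a',v')\},\\
\textstyle\sum_v\mu(v)z_{a,v}&\le1/4&&\text{for every gate $a=(x,\rho)$ and every $\rho$-star $\mu$ at $x$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:feasible}
System (\ref{eq:select}) is feasible.
\end{lemma}

We prove this lemma in Section~\ref{sec:feasible}. Since we can optimize over stars, the ellipsoid method finds a solution. For a gate $a=(x,\rho)$, let
$$S_a=\{v\in X: z_{a,v}<1/2\text{ and }d(x,v)\le8\rho\}.$$
By Markov's inequality and Lemma~\ref{lem:spread}(e), every $\rho$-star at $x$ gives $S_a$ mass at least $1-\frac12-\frac14>0$. The point mass at $x$ is such a star, so $x\in S_a$. Ports $(a,v)$ and $(a',v')$ with $v\in S_a$ and $v'\in S_{a'}$ never form a conflict.

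Join every two points $v,v'\in X$ by an edge of length $L_2^qd(v,v')$. For every gate $a=(x,\rho)$, also join every two points of $S_a$ by a \emph{shortcut} of length $(L_2\rho)^q$. Let $d_2$ be the minimum of $1$ and the shortest-path distance. Then $d_2$ is $(m,L_2)$-flat: the shortcuts handle the scales $\rho\le1/L_2$, and the bound $d_2\le1$ handles the others.

It remains to bound $d_2$ from below. Consider a path from $u$ to $u'$. If it has no shortcuts, its length is at least $d(u,u')$. Otherwise, suppose that its $i$-th shortcut belongs to the gate $(x_i,\rho_i)$ and goes from $v_i$ to $v_i'$, for $i=1,\dots,j$. Since there are no conflicts,
$$d_1(x_1,x_j)\le\sum_{i<j}\tfrac12L_2^q\big(\rho_i^q+\rho_{i+1}^q+d(v_i',v_{i+1})\big).$$
The right side is at most the length of the path between $v_1$ and $v_j'$. Hence the whole path has length at least
$$d(u,v_1)+d(x_1,x_j)-\theta+d(v_j',u')\ge d(u,u')-\theta-8\rho_1-8\rho_j\ge d(u,u')-\theta-16/L_2 .$$
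This proves Theorem~\ref{thm:step}, assuming Lemma~\ref{lem:feasible}.

\subsection{Proof of Lemma~\ref{lem:feasible}}\label{sec:feasible}

Suppose that (\ref{eq:select}) is infeasible. The stars of each gate form a polytope, so Farkas' lemma applies. It gives weights $\Gamma(e)\ge0$ on the conflicts, and a number $\lambda_a\ge0$ and a $\rho$-star $\mu_a$ at $x$ for each gate $a=(x,\rho)$, such that
\begin{equation}\label{eq:dual}
\sum_{e\ni(a,v)}\Gamma(e)\le\lambda_a\mu_a(v)\quad\text{for every port }(a,v),
\qquad\text{and}\qquad \sum_e\Gamma(e)>\tfrac14\sum_a\lambda_a .
\end{equation}

\paragraph{Step 1: A single scale.}
The \emph{scale of a conflict} is the least scale $\Delta$ with $\Delta\ge\max(\rho,\rho',d(v,v')^{1/q})$. Keep only the conflicts of positive weight whose scale $\Delta$ carries the most weight, and only the gates involved in them. With $\gamma=1/(4J)$, we still have $\sum_e\Gamma(e)>\gamma\sum_a\lambda_a$. Every remaining gate has $\lambda_a>0$ and $\rho\le\Delta$.

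The maximum above is at least $\Delta/2$. So by (\ref{eq:conflict}), every remaining conflict satisfies
\begin{equation}\label{eq:far}
d_1(x,x')>(L_2\Delta/4)^q .
\end{equation}
Since $d_1\le1$, we get $\Delta<4/L_2\le t^{-20}$.

\paragraph{Step 2: A random walk.}
Let $Y$ be a maximal set of centers of remaining gates with pairwise $d$-distances greater than $(50\Delta)^q$. Assign each gate to a point of $Y$ nearest to its center; this point is within distance $(50\Delta)^q$. Let $\lambda(y)>0$ be the sum of $\lambda_a$ over the gates assigned to $y$.

View each conflict $e$ as an edge of weight $\Gamma(e)$ between the points of $Y$ to which its gates are assigned. These two points are distinct, because (\ref{eq:far}) and $d_1\le L_1^qd$ give $d(x,x')>(\Lambda\Delta/4)^q>2(50\Delta)^q$. By (\ref{eq:dual}), the weighted degree of $y$ is at most $\lambda(y)$. For $U\subseteq Y$, let $\Gamma(U)$ be the weight of the edges inside $U$.

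The \emph{walk on $U$} moves from $y$ along each incident edge $e$ inside $U$ with probability $\Gamma(e)/(2\lambda(y))$, and otherwise stays at $y$. It is lazy and reversible, with stationary distribution $\pi(y)=\lambda(y)/\lambda(U)$.

\begin{claim}\label{cl:step}
For every nonempty $U\subseteq Y$, a stationary step $(y_0,y_1)$ of the walk on $U$ has $\sigma(y_0,y_1)\le204\Delta$.
\end{claim}
\begin{proof}
If the walk uses the conflict $\{(a,v),(a',v')\}$, with centers $x$ and $x'$, consider the sequence $y_0,x,v,v',x',y_1$. If the walk stays, let all six points equal $y_0$. By Lemma~\ref{lem:spread}(b), the pairs $(y_0,x)$ and $(x',y_1)$ have spread at most $100\Delta$, and $(v,v')$ has spread at most $2\Delta$.

By (\ref{eq:dual}), the walk leaves through a port $(a,v)$ with probability at most $\lambda_a\mu_a(v)/\lambda(U)$. So, off the diagonal, the distribution of $(x,v)$ is dominated by a mixture of pairs of spread at most $\Delta$. Lemma~\ref{lem:spread}(b,c) gives $\sigma(x,v)\le\Delta$. By reversibility, $\sigma(v',x')\le\Delta$ as well. Now apply Lemma~\ref{lem:spread}(a).
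\end{proof}

\paragraph{Step 3: A small dense subgraph.}
Apply Lemma~\ref{lem:ckr} to $(Y,d)$ with unit weights and $R=1/8$. By Lemma~\ref{lem:pack}, every part has at most $K$ points, and two points $y,y'$ end up in different parts with probability at most $64\ln K\cdot d(y,y')$. (The latter bound is trivial if $d(y,y')>1/64$.)

For the walk on $Y$, the $\Gamma$-weighted total $d$-length of the edges equals $\lambda(Y)\,\E\, d(y_0,y_1)$. By Claim~\ref{cl:step} and Lemma~\ref{lem:spread}(e), this is at most $408\Delta\,\lambda(Y)$. The expected weight of the cut edges is therefore $O(t^3\Delta)\lambda(Y)\le\frac\gamma2\lambda(Y)$. Hence there is a nonempty set $U_0\subseteq Y$ with $|U_0|\le K$ and $\Gamma(U_0)\ge\frac\gamma2\lambda(U_0)$.

\paragraph{Step 4: An expander.}
Let $\kappa=1/\log K$. Choose a nonempty $U\subseteq U_0$ that maximizes $\Gamma(U)/(\lambda(U)|U|^\kappa)$. Since $|U_0|^\kappa\le2$, we have
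\begin{equation}\label{eq:dense}
g:=\Gamma(U)/\lambda(U)\ge\gamma/4 .
\end{equation}
Split $U$ into nonempty sets $S$ and $S'$ with $|S|\le|U|/2$. By maximality, $\Gamma(S)\le2^{-\kappa}g\lambda(S)$ and $\Gamma(S')\le g\lambda(S')$. So the edges between $S$ and $S'$ weigh at least
$$(1-2^{-\kappa})\,g\lambda(S)\ge\tfrac12\kappa g\min(\lambda(S),\lambda(S')).$$
Thus the walk on $U$ has conductance at least $\phi=\gamma\kappa/16$.

By the Cheeger inequality for reversible chains~\cite{SJ}, a lazy chain of conductance at least $\phi$ has all its nontrivial eigenvalues in $[0,1-\phi^2/2]$. Consider a stationary walk $y_0,\dots,y_T$ on $U$. The $\chi^2$-divergence of $(y_0,y_T)$ from $\pi\times\pi$ is the sum of the $2T$-th powers of the nontrivial eigenvalues. It is therefore at most $Ke^{-T\phi^2}$. Take
$$T=\big\lceil\phi^{-2}\ln\big(K/(\eps\rho_0)^2\big)\big\rceil=O(t^{13}).$$
The total variation distance is then at most $\eps\rho_0\le\eps\Delta$. So there is a random $y'\sim\pi$, independent of $y_0$, with $\Pr\{y'\ne y_T\}\le\eps\Delta$. Claim~\ref{cl:step} and Lemma~\ref{lem:spread}(a,d) give
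\begin{equation}\label{eq:mix}
\sigma(y_0,y')\le204T\Delta+\Delta .
\end{equation}

\paragraph{Step 5: A heavier point.}
Choose a gate $a$ assigned to $U$ with probability $\lambda_a/\lambda(U)$. Let $x$ be its center, let $y\sim\pi$ be the point to which it is assigned, and draw a vertex $v$ from an anchor of $x$. Then $\sigma(y,x)\le100\Delta$ and $\sigma(x,v)\le\Delta$. By (\ref{eq:mix}), two independent copies of $v$ have spread $O(T\Delta)$. Lemma~\ref{lem:center} gives a point $c\in X$ with $\sigma(c,v)\lesssim T\Delta$, and hence $\sigma(c,x)\lesssim T\Delta$.

Call a gate \emph{far} if its center satisfies $d_1(c,x)>(L_2\Delta/8)^q$. By (\ref{eq:far}) and the triangle inequality, every conflict inside $U$ involves a far gate. By (\ref{eq:dual}) and (\ref{eq:dense}), the random gate $a$ is far with probability at least $\gamma/4$. Let $\hat x$ be distributed as $x$ conditioned on $a$ being far. Lemma~\ref{lem:spread}(c) gives
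$$\sigma(c,\hat x)\lesssim T\Delta/\gamma\lesssim t^{15}\Delta .$$

Let $\rho$ be the least power of two that is at least $4\max(\sigma(c,\hat x),\Delta)$. Since $\Lambda=t^{20}$ and $t$ is large, $\rho\le\Lambda\Delta/32<1$. So $\rho$ is a scale, and we always have
\begin{equation}\label{eq:final}
d_1(c,\hat x)>(L_2\Delta/8)^q\ge(4L_1\rho)^q .
\end{equation}
Since $d_1\le L_1^qd$, this implies $d(c,\hat x)>(4\rho)^q$. Moreover, $\hat x$ is always $(m,\rho/4)$-heavy. By Lemma~\ref{lem:grow}, the point $c$ is $(Dm,\rho)$-heavy.

The distribution of $\hat x$ is a $\rho$-star at $c$, and $d_1$ is $(Dm,L_1)$-flat. So some value of $\hat x$ satisfies $d_1(c,\hat x)\le(L_1\rho)^q$. This contradicts (\ref{eq:final}) and completes the proof. \qed

\end{document}
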